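\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lma}[subsection]{Lemma}
\newtheorem{slma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\def\EE{\mathcal{E}}
\def\MM{\mathcal{M}}
\def\FF{\mathcal{F}}
\def\WW{\mathrm{W}}
\def\Sg{\Sigma}
\def\sg{\sigma}
\def\eps{\epsilon}
\def\id{\mathrm{id}}
\def\End{\mathrm{End}}
\def\II{\underline{I}}
\def\pp{\mathbin{\square}}
\def\lra{\longrightarrow}

\begin{document}
\title[The Boardman-Vogt resolution as a corner]{The Boardman-Vogt resolution as a corner of a coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berger and Moerdijk that the $\WW$-construction is a cofibrant resolution of any well-pointed $\Sg$-cofibrant operad in a monoidal model category with an interval. The $\WW$-construction is cut out by an idempotent from the coproduct of the operad with the interval, and the theorem follows by letting the two summands act in turn. No filtration by trees is needed, and the model category need not be cofibrantly generated.
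\end{abstract}

\maketitle

\section*{Introduction}

In \cite{BM}, Berger and Moerdijk carried the $\WW$-construction of Boardman and Vogt \cite{BV} over from spaces to a monoidal model category with an interval $H$. Their main result \cite[Theorem 5.1]{BM} says that, for a well-pointed $\Sg$-cofibrant operad $P$, the map $\FF_*(P)\to\WW(H,P)$ from the free operad is a cofibration and the augmentation $\WW(H,P)\to P$ is a weak equivalence. Their proof attaches one cell for each tree. It needs equivariant homotopy theory for the automorphism groups of trees, which are iterated semi-direct products. It needs all the ways of shrinking a tree to fit together into an attaching map. It also needs a second, finer filtration, with a notion of partial operad map adapted to it. The other treatments known to us, for topological operads \cite{V}, coloured operads \cite{BM2}, \cite{T}, Hopf operads \cite{F1} and Feynman categories \cite{KW}, likewise proceed by induction on the size of trees or graphs.

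Our aim is to prove the full theorem without these ingredients. The interval is a monoid, hence an operad concentrated in arity one, and its absorbing element $e$ is an idempotent. A comparison of presentations gives
$$\WW(H,P)\cong e(P\sqcup H)e,$$
and after that trees do not appear again. An algebra over $P\sqcup H$ is an object with two \emph{unrelated} actions, so $P$ and $H$ can be handled separately, by one extension lemma each. Both halves of the theorem are obtained by applying the two lemmas alternately. What remains of the equivariant theory is one transposition for $\Sg_n\times\Sg_k\subseteq\Sg_{n+k}$. What remains of the combinatorics is that two constants can be inserted into an operation in either order. In exchange we use the formal properties of right modules over an operad. From \cite{BM} we take only the definitions.

Several of the ideas have a history. Leinster \cite{L} observed, for non-symmetric operads of sets, that the $\WW$-construction closely resembles a coproduct of operads. The closest precedent is due to Chuang and Lazarev \cite[Section 2]{CL}, who obtain the double cobar construction of a dg operad in characteristic zero by adjoining a homotopy and an idempotent and truncating by the latter. Proposition \ref{corner} is the general form of their description. The idea of exhibiting a $\WW$-algebra as a deformation retract of a strict algebra goes back to \cite{BV}. Lemma \ref{alg} is a version of known results on free extensions and enveloping operads, see \cite{Sp}, \cite[Proposition 2.3]{BM3}, \cite{F2}, \cite{Ha}; we prove it in full, by the word-length filtration of James and May, cf.\ \cite{M}. Constructions that impose two structures by successive approximation are familiar from coproducts of monads, cf.\ Kelly \cite{K}, and from W\"arn's zigzag construction \cite{Wa}, whose name we borrow. Right modules are used as in Rezk \cite{R}, Kapranov and Manin \cite{KM} and Fresse \cite{F2}. What we believe to be new is the deduction of the theorem from these ideas, and especially the proof of cofibrancy.\vspace{2ex}

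The article has five sections.\vspace{1ex}

Section 1 explains the argument in topological language.\vspace{1ex}

Section 2 fixes terminology, recalls right modules, and proves two formal lemmas on pushout-products.\vspace{1ex}

Section 3 identifies the $\WW$-construction with the corner $e(P\sqcup H)e$.\vspace{1ex}

Section 4 proves the extension lemmas for $P$-algebras and for $H$-modules.\vspace{1ex}

Section 5 combines them to prove the theorem.

\section{Informal description of the argument}

Let $H$ be $[0,1]$ with the maximum operation, and let $e$ be the endpoint $1$. An action of $H$ on a space $M$ is a special kind of deformation of $M$ onto the subspace $eM$. An algebra over $Q=P\sqcup H$ is a $P$-algebra with such a deformation. The operations of $Q$ which begin and end in $eM$ form the operad $eQe=\WW(H,P)$.

A $Q$-algebra can be built in stages. Start with a $P$-algebra $A$ and attach a cylinder to it, so that $H$ acts. The result is no longer a $P$-algebra, so adjoin the missing values of the operations freely. Now $H$ no longer acts, so attach a cylinder to the new points, and continue. The union $M$ carries both actions.

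If the far ends of the cylinders are left free, no step changes the homotopy type, and $M$ is the free $Q$-algebra on the $P$-algebra $A$. This is why $P$, $Q$ and $eQe$ are weakly equivalent.

If instead the far ends are glued to a fixed subspace $Y\subseteq A$, along retractions of the successive stages onto $Y$, then $eM=Y$, so that $eQe$ acts on $Y$. Each retraction has to extend the previous one, but it need not respect any operation. The retractions can therefore be found by ordinary lifting, and this is why $eQe$ is cofibrant. To obtain a map into an operad $Y$ rather than an action on a space $Y$, we do all this in the category of right $Y$-modules, where $Y$ is its own endomorphism operad.

\section{Monoidal model categories and right modules}

\subsection{Conventions}\label{conv}
Let $\EE$ be a monoidal model category \cite{Hov} with cofibrant unit $I$. Thus $\EE$ is complete, cocomplete and closed symmetric monoidal, and the pushout-product $u\pp v$ of two cofibrations is a cofibration, trivial if $u$ or $v$ is. We write $\emptyset$ for an initial object. For $u:U\to V$ and $q:Z\to Z'$ we write
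$$q^u:Z^V\lra Z^U\times_{Z'^U}Z'^V.$$
A formula with variables stands for a morphism out of a tensor product, with one factor for each variable; only points $I\to X$ are ever repeated. An object given by generators and relations is the corresponding coequaliser of coproducts. The tensor product preserves these in each variable.

Operads are symmetric, with no restriction in arities $0$ and $1$. Their units are written $\id$, and $\II$ is the initial operad. A \emph{collection} is a sequence of $\Sg_n$-objects $K(n)$, $n\geq0$. It is \emph{pointed} if it comes with a map $I\to K(1)$, and $\FF_*$ denotes the left adjoint to the forgetful functor from operads to pointed collections.

As in \cite[2.4]{BM}, weak equivalences and (trivial) fibrations of operads are defined aritywise, and \emph{cofibrations} of operads by the left lifting property against trivial fibrations. A \emph{$\Sg_n$-cofibration} is an equivariant map which lifts equivariantly against every equivariant map that is a trivial fibration. An operad $P$ is \emph{well-pointed $\Sg$-cofibrant} if $\id:I\to P(1)$ is a cofibration and each $\emptyset\to P(n)$ is a $\Sg_n$-cofibration.

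\subsection{Right modules}
Collections have a tensor product and a composition product,
$$(M\otimes N)(n)=\coprod_{k+l=n}(M(k)\otimes N(l))\otimes_{\Sg_k\times\Sg_l}I[\Sg_n],\qquad M\circ N=\coprod_{n\geq0}M(n)\otimes_{\Sg_n}N^{\otimes n}.$$
For an operad $Y$ in $\EE$, let $\MM=\MM_Y$ be the category of \emph{right $Y$-modules}, that is, of collections $M$ with a unital associative action $M\circ Y\to M$. We use two standard facts, neither of which involves homotopy theory; see \cite[Part II]{F2}.\vspace{1ex}

(M1) Limits and colimits in $\MM$ are formed aritywise. The tensor product of collections makes $\MM$ closed symmetric monoidal, and $\EE$ is the monoidal subcategory of modules concentrated in arity $0$.\vspace{1ex}

(M2) For $X$ in $\EE$, evaluation at $(\id,\dots,\id)$ is a bijection from module maps $X\otimes Y^{\otimes n}\to M$ to maps $X\to M(n)$ in $\EE$.\vspace{1ex}

\noindent Indeed, $\MM$ is the category of enriched presheaves on the PROP of $Y$, with Day's convolution product \cite{D}, and the $Y^{\otimes n}$ are the representable presheaves.

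By (M1) we can speak of operads and algebras in $\MM$. An action of an operad $P$ of $\EE$ on a module $M$ is an operad map $P\to\End(M)$, where $\End(M)(n)$ is the $\EE$-object of module maps $M^{\otimes n}\to M$. Equivalently, it is a left action $P\circ M\to M$ commuting with the right action. The free $P$-algebra on the module $Y$ is $P\circ Y$. By (M2), left multiplication is an isomorphism of operads
\begin{equation}\label{yoneda}Y\cong\End(Y),\end{equation}
whose inverse is evaluation at $(\id,\dots,\id)$.

\subsection{Pushout-products}
Define (trivial) fibrations in $\MM$ aritywise. Call a map of $\MM$ a \emph{cofibration} (resp.\ \emph{trivial cofibration}) if it lifts against all trivial fibrations (resp.\ all fibrations). Both classes are closed under pushout and countable composition. No model structure on $\MM$ is asserted. We define $\Sg_n$-cofibrations and well-pointed $\Sg$-cofibrant operads in $\MM$ as in \ref{conv}. The inclusion $\EE\to\MM$ preserves these notions, being left adjoint to $M\mapsto M(0)$. The module $Y$ is cofibrant by (M2), because $I$ is.

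\begin{slma}\label{ppa}
Let $u,v$ be cofibrations and $q$ a fibration in $\MM$. If $u$ or $q$ is trivial, then $q^u$ is a trivial fibration. The map $u\pp v$ is a cofibration, trivial if $u$ or $v$ is.
\end{slma}

\begin{proof}
This is the usual argument, cf.\ \cite[4.2]{Hov}. By adjunction, it is equivalent to lift $u\pp v$ against $q$, to lift $u$ against $q^v$, and to lift $v$ against $q^u$. By (M2), trivial fibrations (resp.\ fibrations) are detected by lifting against the maps $w=i\otimes Y^{\otimes n}$, with $i$ a cofibration (resp.\ trivial cofibration) of $\EE$. Since
$$(i\otimes Y^{\otimes n})\pp(i'\otimes Y^{\otimes m})\cong(i\pp i')\otimes Y^{\otimes(n+m)},$$
each $q^w$ is a fibration, trivial if $q$ is. So if $u$ or $q$ is trivial, then $u$ lifts against every $q^w$, which means that $q^u$ is a trivial fibration. In that case $v$ lifts against $q^u$, and hence $u\pp v$ lifts against $q$. The case of trivial $v$ is symmetric.
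\end{proof}

The next lemma describes the inclusion of the top of a relative mapping cylinder.

\begin{slma}\label{cyl}
Given $u:U\to V$, $i:J\to K$ and $o:I\to K$ in $\MM$, consider a pushout
$$\begin{CD}(K\otimes U)\cup_{J\otimes U}(J\otimes V)@>g>>U\\@V{i\pp u}VV@VVV\\K\otimes V@>>>N\end{CD}$$
in which $g(o\otimes x)=x$. Then the map $V\to N$, $y\mapsto o\otimes y$, extends $U\to N$ along $u$, and it is a pushout of $(o,i)\pp u$, where $(o,i):I\sqcup J\to K$.
\end{slma}

\begin{proof}
Restricting the square to $o\otimes U$ gives the first claim. A map $N\to Z$ therefore amounts to two maps $f:K\otimes V\to Z$ and $f_0:V\to Z$ with $f(o\otimes y)=f_0(y)$ and $f\circ(i\pp u)=f_0ug$. These equations also define the pushout of $(o,i)\pp u$ along the map to $V$ which is the identity on $I\otimes V$ and is $ug$ on the domain of $g$.
\end{proof}

\section{The $\WW$-construction as a corner}

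We recall the definitions of \cite[Section 4]{BM}, writing $e$ for the point called $1$ there.

\begin{dfn}
An \emph{interval} is a monoid $(H,\vee,0)$ in $\EE$ with a monoid map $\eps:H\to I$ and a section $e:I\to H$ of $\eps$, such that $e\vee h=\eps(h)e=h\vee e$, the map $(0,e):I\sqcup I\to H$ is a cofibration, and $\eps$ is a weak equivalence.
\end{dfn}

As $I$ is cofibrant, $0:I\to H$ is then a trivial cofibration.

Let $P$ be an operad and write $\WW=\WW(H,P)$. To a planar tree with $n$ numbered inputs, associate the tensor product of a copy of $P(k)$ for each vertex with $k$ incoming edges and a copy of $H$ for each internal edge. This is the object of labellings of the tree by operations and lengths. These objects generate $\WW(n)$, subject to three relations.
\begin{itemize}
\item[(W1)] Labellings which correspond under a non-planar isomorphism of numbered trees, acting on the operations through the symmetric groups, are equal.
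\item[(W2)] An internal edge of length $0$ may be contracted, the operations at its ends being composed in $P$.
\item[(W3)] A vertex labelled $\id$ may be erased. Its two edges, of lengths $s,t$ read from the root upwards, merge into an edge of length $s\vee t$. If the merged edge is external, any length is instead discarded by $\eps$.
\end{itemize}
The successive pushouts of \cite[Section 4]{BM} adjoin exactly these generators and relations, in order of the number of internal edges, so their colimit is this object. (Reading in the other direction in (W3) replaces $H$ by its opposite monoid.) Composition in $\WW$ is grafting, new internal edges having length $e$. The trees with one vertex give a pointed map $P\to\WW$, whose adjoint is $\delta:\FF_*(P)\to\WW$. The augmentation $\gamma:\WW\to P$ applies $\eps$ to all lengths and composes in $P$.

Regard $H$ as an operad concentrated in arity one, and form the coproduct of operads
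$$Q=P\sqcup H.$$
The maps $x\mapsto ex$ and $x\mapsto xe=x(e,\dots,e)$ are commuting idempotents of the collection $Q$. Splitting them gives retracts $Qe$ and $eQe$. The \emph{corner} $eQe$ is closed under the composition of $Q$, and is an operad with unit $e$. Similarly, for an $H$-module $M$ let $eM$ be the retract defined by the action of $e$. The monoid $H$ acts on $eM$ through $\eps$, and the functor $M\mapsto eM$ preserves colimits, being a retract of the forgetful functor. If $M$ is a $Q$-algebra, then $eM$ is an $eQe$-algebra by restriction.

\begin{prp}\label{corner}
There is an isomorphism of operads $\WW\cong eQe$ under which $\delta(p)=epe$ for $p$ in $P$, and $\gamma$ is the restriction of $\bar\gamma=(\id_P,\eps):Q\to P$.
\end{prp}

\begin{proof}
Define $\WW'$ like $\WW$, but with lengths on \emph{all} edges, so that the merged edge in (W3) always has length $s\vee t$. Graft two trees by giving the glued edge the product of its two lengths. Since $\vee$ is associative, this respects the relations and makes $\WW'$ an operad, whose unit is the single edge of length $0$. The single edge defines an operad map $H\to\WW'$. By (W1)--(W3), the trees with one vertex and all lengths $0$ define an operad map $P\to\WW'$. Every labelled tree is the composite of its edges and vertices. Given operad maps $P\to Z\leftarrow H$, forming this composite in $Z$ respects (W1)--(W3) and grafting, and is the only possible common extension. Hence $\WW'=Q$.

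Let $\iota:\WW\to Q$ give all external edges length $e$, and let $\pi:Q\to\WW$ discard the external lengths by $\eps$. Both respect the relations, the first because $e$ is absorbing, the second because $\eps$ is multiplicative. We have $\pi\iota=\id_\WW$, while $\iota\pi$ replaces each external length $h$ by $\eps(h)e$, so that $\iota\pi(x)=exe$. Thus $\iota$ identifies $\WW$ with $eQe$. It takes the unit to $e$, and it preserves composition since $e\vee e=e$. The formulas for $\delta$ and $\gamma$ can be read off from their definitions.
\end{proof}

\section{Free extensions of algebras and modules}

In this section $P$ is a well-pointed $\Sg$-cofibrant operad and $H$ is an interval in $\EE$. All $P$-algebras and $H$-modules are taken in $\MM=\MM_Y$, for an arbitrary operad $Y$.

Let $A$ be a $P$-algebra and $u:A\to B$ a map in $\MM$. The \emph{free extension} $B\to A[B]$ is the universal map from $B$ to a $P$-algebra whose restriction to $A$ is a homomorphism.

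\begin{dfn}
A $P$-algebra $A$ is \emph{regular} if the category of $P$-algebras under $A$ is isomorphic, over $\MM$, to the category of algebras over a well-pointed $\Sg$-cofibrant operad $R$ in $\MM$.
\end{dfn}

Comparing initial objects, we then have $R(0)=A$. The initial $P$-algebra $P(0)$ is regular, with $R=P$.

\begin{lma}\label{alg}
Let $A$ be a regular $P$-algebra and $u:A\to B$ a (trivial) cofibration. Then $A[B]$ exists and is regular, and $B\to A[B]$ is a (trivial) cofibration.
\end{lma}

\begin{proof}
Take $R$ as in the definition. We adjoin $B$ to it as constants. Let $R'(n)$ be generated by the objects $R(n+k)\otimes_{\Sg_k}B^{\otimes k}$, $k\geq0$, of operations whose last $k$ inputs are occupied by elements of $B$, subject to
\begin{equation}\label{rel}
(x;b_1,\dots,b_{k-1},u(a))=(x\circ_{n+k}a;b_1,\dots,b_{k-1}),\qquad a\in A=R(0).
\end{equation}
By symmetry, the same relation holds at each occupied input. Composing in $R$ and moving the occupied inputs to the end respects (\ref{rel}), by associativity in $R$, and makes $R'$ an operad. An action of $R'$ on $Z$ gives an action of $R$ and, through the constants $(\id;b)$, a map $f:B\to Z$. It is recovered from these by
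$$(x;b_1,\dots,b_k)(z_1,\dots,z_n)=x(z_1,\dots,z_n,fb_1,\dots,fb_k).$$
Conversely, this formula defines an action precisely when it respects (\ref{rel}), that is, when $fu$ is the structure map $R(0)\to Z$. So an $R'$-algebra is a $P$-algebra $Z$ with a map $B\to Z$ whose restriction to $A$ is a homomorphism. The initial one, $R'(0)$, is therefore $A[B]$, and the $R'$-algebras are the $P$-algebras under $A[B]$.

Define $F_k(n)$ like $R'(n)$, using only the generators and relations with at most $k$ occupied inputs. Then $F_0(n)=R(n)$ and $\varinjlim_kF_k(n)=R'(n)$. For $k\geq1$, the map $F_{k-1}(n)\to F_k(n)$ is a $\Sg_n$-equivariant pushout of
\begin{equation}\label{cell}R(n+k)\otimes_{\Sg_k}u^{\pp k}.\end{equation}
Indeed, the domain of $u^{\pp k}$ is glued from the $k$ objects $B\otimes\cdots\otimes A\otimes\cdots\otimes B$ along those with two factors $A$. On each of these $k$ pieces, inserting the element of $A$ into the corresponding input of $x$ defines a map to $F_{k-1}(n)$. Two such maps agree where there are two factors $A$, since by (\ref{rel}) both insert both constants. They form an equivariant attaching map, and the pushout has the presentation of $F_k(n)$.

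Let $q$ be a $\Sg_n$-equivariant fibration, and suppose that $q$ or $u$ is trivial. An equivariant lifting problem for (\ref{cell}) against $q$ transposes to a $(\Sg_n\times\Sg_k)$-equivariant lifting problem for $\emptyset\to R(n+k)$ against $q^{u^{\pp k}}$. The latter map is a trivial fibration by Lemma \ref{ppa}. So is its coinduction to $\Sg_{n+k}$, which is a finite product of copies of it. Since $R$ is $\Sg$-cofibrant, the problem has a solution. It follows that each $R(n)\to R'(n)$ is a $\Sg_n$-cofibration, so that $R'$ is well-pointed $\Sg$-cofibrant. It also follows that $F_1(0)\to A[B]$ is a (trivial) cofibration.

Finally, Lemma \ref{cyl} with $J=\emptyset$ and $K=R(1)$ shows that $B\to F_1(0)$ is a pushout of $(I\to R(1))\pp u$. This is a (trivial) cofibration because $R$ is well-pointed.
\end{proof}

Take $A=P(0)$ and $B=P(0)\sqcup Y$ in the lemma. Both summands are cofibrant, and $A[B]$ is the free algebra on $Y$. Hence
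\begin{equation}\label{free}
P\circ Y\text{ is regular, and }Y\to P\circ Y\text{ is a cofibration.}
\end{equation}

\begin{lma}\label{mod}
Let $B$ be an $H$-module and $j:B\to A$ a cofibration in $\MM$.

\textup{(a)} Among the maps $f$ from $A$ to an $H$-module such that $fj$ is $H$-linear, there is a universal one $A\to B'$. It is a trivial cofibration.

\textup{(b)} Let $r:A\to eB$ extend the projection $e:B\to eB$. Among the maps $f$ from $A$ to an $H$-module such that $fj$ is $H$-linear and $ef=fjr$, there is a universal one $A\to B'$. It is a cofibration, and $eB\to eB'$ is an isomorphism.
\end{lma}

\begin{proof}
Let $i:J\to H$ be $\emptyset\to H$ in case (a) and $e:I\to H$ in case (b). It is a map of left $H$-modules, where $H$ acts on $I$ through $\eps$. Form the pushout
$$\begin{CD}(H\otimes B)\cup_{J\otimes B}(J\otimes A)@>g>>B\\@V{i\pp j}VV@VVV\\H\otimes A@>>>B'\end{CD}$$
where $g$ is the action on $H\otimes B$ and, in case (b), is $r$ on $J\otimes A$. With $H$ acting on the left tensor factors, this is a pushout of $H$-modules. Since $H\otimes A$ is the free $H$-module on $A$, the map $A\to B'$, $a\mapsto0\otimes a$, has the required universal property. By Lemma \ref{cyl}, it is a pushout of the trivial cofibration $0\pp j$ in case (a), and of the cofibration $(0,e)\pp j$ in case (b). In case (b), the functor $M\mapsto eM$ inverts $i$, since $eH=I$. It therefore inverts $i\pp j$ and its pushout $B\to B'$.
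\end{proof}

\section{Cofibrancy of the corner}

The following is \cite[Theorem 5.1]{BM}, without the hypothesis of cofibrant generation.

\begin{thm}\label{main}
Let $H$ be an interval and $P$ a well-pointed $\Sg$-cofibrant operad in a monoidal model category $\EE$ with cofibrant unit. Then the composite
$$\FF_*(P)\overset{\delta}{\lra}\WW(H,P)\overset{\gamma}{\lra}P$$
is the counit of the free-forgetful adjunction, $\delta$ is a cofibration of operads, and $\gamma$ is a weak equivalence. Consequently $\WW(H,P)$ is a cofibrant resolution of $P$.
\end{thm}

\begin{proof}
Identify $\WW$ with $eQe$ by Proposition \ref{corner}. Then $\gamma\delta(p)=\bar\gamma(epe)=p$, so $\gamma\delta$ is the counit. By the hypotheses on $P$, pointed maps out of $P$ lift along trivial fibrations of operads, so $\FF_*(P)$ is cofibrant. It thus suffices to prove the assertions about $\gamma$ and $\delta$.

By a \emph{zigzag} in $\MM_Y$ we mean a sequence
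$$B_0\lra A_0\lra B_1\lra A_1\lra B_2\lra\cdots$$
in which the composites $A_k\to A_{k+1}$ are maps of $P$-algebras and the composites $B_k\to B_{k+1}$ are maps of $H$-modules. Tensor powers commute with sequential colimits, so the colimit $M$ is both a $P$-algebra and an $H$-module. That is, $M$ is a $Q$-algebra. A map of $Q$-algebras out of $M$ is a compatible family of maps which are $P$-homomorphisms on the $A_k$ and $H$-linear on the $B_k$.\vspace{1ex}

\emph{The map $\gamma$ is a weak equivalence.} Take $Y=\II$, so that $\MM_Y$ is the category of collections. Put $B_0=\emptyset$ and $A_0=P\circ\II=P$. By (\ref{free}), $A_0$ is regular and $B_0\to A_0$ is a cofibration. Applying Lemmas \ref{mod}(a) and \ref{alg} alternately gives a zigzag in which all maps from $A_0$ onwards are trivial cofibrations.

By the universal properties, a map from the collection $\II$ to a $Q$-algebra extends uniquely to a compatible family as above, successively on $A_0,B_1,A_1,\dots$. So $M$ is the free $Q$-algebra $Q\circ\II=Q$, and the trivial cofibration $A_0\to M$ is the coprojection $P\to Q$. Evaluation in arity $n$ has a right adjoint, given by coinduction to $\Sg_n$, which preserves fibrations. Hence each $P(n)\to Q(n)$ is a trivial cofibration in $\EE$, and the left inverse $\bar\gamma:Q\to P$ is a weak equivalence. Since $\bar\gamma(exe)=\bar\gamma(x)$, the map $\gamma$ is aritywise a retract of $\bar\gamma$, and is a weak equivalence too.\vspace{1ex}

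\emph{The map $\delta$ is a cofibration.} Trivial fibrations are stable under pullback, so it is enough to solve the following problem. Given a trivial fibration of operads $\chi:Y\to\WW$ and a map of pointed collections $\phi:P\to Y$ with $\chi\phi(p)=epe$, find an operad map $\sg:\WW\to Y$ with $\chi\sg=\id_\WW$ and $\sg(epe)=\phi(p)$.

We work in $\MM_Y$. On $C=Qe$, composition defines commuting actions of $Q$ on the left and of $\WW$ on the right. Through $\chi$, this makes $C$ a $Q$-algebra in $\MM_Y$ with $eC=\WW$, and $\chi:Y\to eC$ is a trivial fibration in $\MM_Y$. We construct a zigzag, with compatible maps $f$ from its terms to $C$, such that
\begin{itemize}
\item[(i)] $A_k$ is regular and $B_k\to A_k$ is a cofibration;
\item[(ii)] $eB_0=Y$ and the maps $eB_k\to eB_{k+1}$ are isomorphisms;
\item[(iii)] $f$ is a $P$-homomorphism on $A_k$, is $H$-linear on $B_k$, and is $\chi$ on $eB_k=Y$.
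\end{itemize}
Let $B_0=Y$, with $H$ acting through $\eps$. Let $A_0=P\circ Y$, and let $f:A_0\to C$ be the homomorphism extending $\chi$. Then (i) holds by (\ref{free}).

Suppose that $B_k\to A_k\to C$ has been constructed. The square
$$\begin{CD}B_k@>e>>Y\\@VVV@VV{\chi}V\\A_k@>{ef}>>eC\end{CD}$$
commutes by (iii), and has a diagonal filler $r_k:A_k\to Y$ by (i). For $k>0$ take any filler. For $k=0$ take
$$r_0(p(y_1,\dots,y_n))=\phi(p)(y_1,\dots,y_n),$$
which is a filler because $\phi(\id)=\id$ and $(epe)(\chi y_1,\dots,\chi y_n)=ep(\chi y_1,\dots,\chi y_n)$. Lemma \ref{mod}(b), applied to $r_k$, gives a cofibration $A_k\to B_{k+1}$ with $eB_{k+1}=Y$. Since $ef=\chi r_k$, the map $f$ extends to an $H$-linear map on $B_{k+1}$. It then extends to a homomorphism on $A_{k+1}=A_k[B_{k+1}]$, and Lemma \ref{alg} gives (i) for $k+1$.

In the colimit we obtain a map of $Q$-algebras $f:M\to C$, whose restriction to $eM=\varinjlim eB_k=Y$ is $\chi$. So $Y$ is a $\WW$-algebra in $\MM_Y$ and $\chi$ is a map of $\WW$-algebras. By (\ref{yoneda}), this action is an operad map
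$$\sg:\WW\lra\End(Y)\cong Y,\qquad\sg(w)=w(\id,\dots,\id).$$
As $\chi(\id)=e$, we have $\chi\sg(w)=w(e,\dots,e)=w$. By the construction of $B_1$, the equation $ea=r_0(a)$ holds in $M$ for $a$ in $A_0$. Therefore
\[\sg(epe)=e\,p(\id,\dots,\id)=r_0(p(\id,\dots,\id))=\phi(p).\qedhere\]
\end{proof}

\begin{rmk}
The proof for $\delta$ does not use that $\eps$ is a weak equivalence, and the only homotopical property of $H$ used for $\gamma$ is that $0:I\to H$ is a trivial cofibration. No generating cofibrations occur in either. So the theorem also applies to Str\o m's model structure on compactly generated spaces, cf.\ \cite[8.1]{BM} and \cite{V}, with $\Sg$-cofibrancy understood as the lifting property of \ref{conv}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BM} C. Berger and I. Moerdijk, \emph{The Boardman-Vogt resolution of operads in monoidal model categories}, Topology 45 (2006), 807--849; arXiv:math/0502155.

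\bibitem{BM2} C. Berger and I. Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, arXiv:math/0512576.

\bibitem{BM3} C. Berger and I. Moerdijk, \emph{On the derived category of an algebra over an operad}, arXiv:0801.2664.

\bibitem{BV} J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{CL} J. Chuang and A. Lazarev, \emph{Feynman diagrams and minimal models for operadic algebras}, arXiv:0802.3507.

\bibitem{D} B. Day, \emph{On closed categories of functors}, Lecture Notes in Math. 137, Springer, 1970, 1--38.

\bibitem{F1} B. Fresse, \emph{The universal Hopf operads of the bar construction}, arXiv:math/0701245.

\bibitem{F2} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem{Ha} J. E. Harper, \emph{Homotopy theory of modules over operads and non-$\Sg$ operads in monoidal model categories}, J. Pure Appl. Algebra 214 (2010), 1407--1434.

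\bibitem{Hov} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{KM} M. Kapranov and Yu. Manin, \emph{Modules and Morita theorem for operads}, Amer. J. Math. 123 (2001), 811--838.

\bibitem{KW} R. M. Kaufmann and B. C. Ward, \emph{Feynman categories}, arXiv:1312.1269.

\bibitem{K} G. M. Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. 22 (1980), 1--83.

\bibitem{L} T. Leinster, \emph{Coproducts of operads, and the $W$-construction}, note, 2000, \texttt{webhomes.maths.ed.ac.uk/\~{}tl/w.pdf}.

\bibitem{M} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{R} C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, PhD thesis, MIT, 1996.

\bibitem{Sp} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

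\bibitem{T} J. D. Thomas, \emph{Forests and the W construction}, arXiv:1210.0883.

\bibitem{V} R. M. Vogt, \emph{Cofibrant operads and universal $E_\infty$ operads}, Topology Appl. 133 (2003), 69--87.

\bibitem{Wa} D. W\"arn, \emph{Path spaces of pushouts}, arXiv:2402.12339.

\end{thebibliography}

\end{document}
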